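\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pnt}[1]{\boldsymbol{#1}}
\newcommand{\V}[1]{\mathit{Vars}(#1)}
\newcommand{\Va}[1]{\mathit{Vars}(\boldsymbol{#1})}
\newcommand{\prob}[2]{\exists #1[#2]}
\newcommand{\Di}{\mbox{\textit{DDS}}}
\newcommand{\Dp}{\mbox{\textit{DDS}$^{+}$}}
\newcommand{\E}{\mathbf{E}}
\newenvironment{pf}[1]{\par\medskip\noindent\textit{Proof of #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Optimal Bounds for Compositional\\ Quantifier Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the cost of eliminating existential quantifiers from a CNF formula made of independent subformulas with $n_1,\dots,n_k$ variables, $n$ in total. Goldberg and Manolios showed that their algorithm DDS, if it stores all the dependency sequents it derives, builds a search tree of size $O(n\sum_i n_i3^{n_i})$ for any choice of decision variables. We give a version of DDS whose tree has fewer than $\sum_i 2^{n_i+1}$ nodes for any such choice. It needs no store, and the subformulas may share free variables. We then find the optimal worst-case cost of a subformula. It is $2^{n_i-\Theta(\sqrt{n_i/d})}$ for clauses of at most $d\ge 3$ literals, and $2^{n_i-\Theta(\sqrt{n_i/\log(m_i/n_i)})}$ for $m_i\ge 8n_i$ clauses of any length. The upper bounds come from a zero-error randomized algorithm. The lower bounds are on the size of the answer, so they hold for every algorithm. For 3-CNF, our version of DDS with a lookup table meets the optimal bound for any choice of decision variables.
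\end{abstract}

\section{Introduction}

This paper is about the worst-case cost of quantifier elimination (QE) for Boolean formulas in conjunctive normal form (CNF). An instance of the \textbf{QE problem} is a formula $\prob{X}{F}$ where $F$ is in CNF. A solution is a CNF formula over the free variables $Y=\V{F}\setminus X$ that is equivalent to $\prob{X}{F}$.

Formulas met in verification often consist of many small parts, and one wants the costs of the parts to add up rather than multiply. Goldberg and Manolios~\cite{dds} call this property \emph{compositionality}. They establish it for a branching algorithm, \Di, that derives dependency sequents (\emph{D-sequents}). These are records stating that some quantified variables are redundant in a subspace. Let $F=F_1\wedge\dots\wedge F_k$, where the $F_i$ have no variables in common. Put $n_i=|\V{F_i}|$ and $X_i=X\cap\V{F_i}$. Proposition~12 of~\cite{dds} bounds the size of the search tree, for any choice of decision variables, by
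\begin{equation}\label{eq:old}
|\V{F}|\cdot\sum_{i=1}^{k}2\cdot 3^{n_i}\cdot(|X_i|+1).
\end{equation}

This bound is quadratic in $k$ for identical subformulas, and its base is 3. It is proved for a modification of \Di\ that stores and reuses every D-sequent. It also relies on free variables being assigned before quantified ones.

We remove these limitations with a version of \Di\ called \Dp. There are two changes. A falsified clause no longer closes a branch, so a conflict in one subformula does not discard the work done on the others. Also, every D-sequent carries the implied clauses on which it relies. Such D-sequents can be composed in any order.

Once the costs add up, it remains to ask what a single subformula must cost. If its clauses are short or few, the answer is below $2^{n_i}$, and we determine it up to a constant factor in the saving in the exponent.

We make three contributions. First, for every branching rule, the tree of \Dp\ has fewer than
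\[
\sum_{i=1}^{k}2^{n_i+1}
\]
nodes, provided only that the sets $X_i$ are disjoint (Proposition~\ref{prop:compos}). Second, if clauses have at most $d\ge3$ literals, a lookup table lowers the bound to $8\sum_i 2^{n_i-n_i^{1/(d-1)}/14}$, again for every rule (Proposition~\ref{prop:table}). Third, the optimal worst-case cost for such formulas, over all algorithms, is
\[
\sum_{i=1}^{k}2^{\,n_i-\Theta(\sqrt{n_i/d})}.
\]
The same holds with $\log(m_i/n_i)$ in place of $d$ when $F_i$ has $m_i$ clauses of any length (Corollary~\ref{cor:opt}). In particular, the second bound is optimal for $d=3$.

Section~\ref{sec:dseq} introduces certified D-sequents. Section~\ref{sec:alg} describes \Dp, and Section~\ref{sec:compos} bounds its search tree. Section~\ref{sec:opt} determines the optimal cost. Earlier work is discussed in Section~\ref{sec:back}, and Section~\ref{sec:concl} concludes. All proofs are collected in the appendix.

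\section{Certified D-sequents}\label{sec:dseq}

This section defines the D-sequents used by \Dp\ and the three ways of deriving them.

\subsection{Definition and Composition}

Assignments may be partial and are treated as sets of values of variables. A \textbf{point} assigns all variables of $F$. No clause contains opposite literals. If $\pnt{q}$ does not satisfy a clause $C$, then $C_{\pnt{q}}$ is $C$ without its false literals. We write $\neg C$ for the shortest assignment falsifying $C$, and $\neg\pnt{r}$ for the clause $C$ with $\neg C=\pnt{r}$. A \textbf{$Z$-clause} is a clause of $F$ with a variable in $Z$, and $F^Z$ is the set of $Z$-clauses. Two clauses are \textbf{resolvable} on $v$ if $v$ is the only variable with opposite literals in them.

\begin{definition}\label{def:dseq}
A \textbf{certified D-sequent} for $\prob{X}{F}$ is a triple $(\pnt{s},Z,R)$. Here $\pnt{s}$ is an assignment (the \textbf{condition}), $Z\subseteq X\setminus\Va{s}$, and $R$ is a CNF formula (the \textbf{certificate}). We require that
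\begin{itemize}
\item[(a)] $F$ implies $R$, and $X\cap\V{R}\subseteq\Va{s}$;
\item[(b)] every point that contains $\pnt{s}$ and satisfies $R$ can be made to satisfy $F^Z$ by changing only variables of $Z$.
\end{itemize}
The triple is \textbf{active} under $\pnt{q}$ if $\pnt{s}\subseteq\pnt{q}$ and $Z\cap\Va{q}=\emptyset$.
\end{definition}

In the terms of~\cite{dds}, it follows that $Z$ is redundant with scope $Z$ in $\prob{X}{F\wedge R}$ in subspace $\pnt{s}$. Requirement (b) is stronger, because the change may rely on $R$ but not on the other clauses of $F$. Below, ``D-sequent'' always means a certified one. The \textbf{union} of triples is taken componentwise, the certificates being conjoined.

\begin{proposition}\label{prop:union}
The union of D-sequents active under $\pnt{q}$ is a D-sequent active under $\pnt{q}$.
\end{proposition}

\begin{example}
Let $F=(x_1\vee y)(\overline{x}_1\vee y)(x_2\vee y)(\overline{x}_2\vee y)$ and $X=\{x_1,x_2\}$. One can drop the clauses of $x_1$ or those of $x_2$, but not both. The D-sequents $(\emptyset,\{x_1\},y)$ and $(\emptyset,\{x_2\},y)$ carry the missing clause $y$, and their union $(\emptyset,X,y)$ is correct.
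\end{example}

\subsection{Atomic D-sequents}

\begin{definition}
Let $\Omega$ be a set of D-sequents active under $\pnt{q}$. A D-sequent $(\pnt{s},Z,R)$ \textbf{covers} the variables of $Z$. A variable of $X\setminus\Va{q}$ is \textbf{open} if no member of $\Omega$ covers it. A clause of $F$ is \textbf{live} if it is not satisfied by $\pnt{q}$ and has no covered variable. An open variable $x$ is \textbf{blocked} if no two live clauses are resolvable on $x$.
\end{definition}

\begin{proposition}\label{prop:atomic}
Let $W$ be a set of open variables and $\pnt{r}\subseteq\pnt{q}$. Suppose that $(\pnt{r},W,R)$ satisfies Definition~\ref{def:dseq} with $F^W$ replaced by the live $W$-clauses. For each $W$-clause that is not live, either add to the condition a value of $\pnt{q}$ satisfying it, or take the union with a member of $\Omega$ covering one of its variables. The result is a D-sequent active under $\pnt{q}$.

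If $x$ is blocked, then $(\emptyset,\{x\},\mathit{true})$ meets this hypothesis.
\end{proposition}

We call the D-sequents built in this way \textbf{atomic}.

\subsection{Join Operation}

\begin{proposition}\label{prop:join}
Let $\pnt{q}_0$ and $\pnt{q}_1$ extend $\pnt{q}$ by the two values of a variable $v$. For $j=0,1$, let $(\pnt{s}_j,Z,R_j)$ be a D-sequent active under $\pnt{q}_j$. Let $\pnt{s}$ consist of the values in $\pnt{s}_0$ and $\pnt{s}_1$ other than those of $v$.
\begin{enumerate}
\item If $v\in Y$, then $(\pnt{s},Z,R_0\wedge R_1)$ is a D-sequent active under $\pnt{q}$.
\item Let $v\in X$. Let $B$ consist of the $\{v\}$-clauses that are not satisfied by $\pnt{q}$ and have no variable in $Z$. Assume that $B$ has no variable of $X\setminus\Va{q}$ other than $v$.

Let $R$ consist of the clauses of $H=R_0\wedge R_1\wedge B$ without $v$ and all resolvents of clauses of $H$ on $v$. Obtain $\pnt{s}'$ from $\pnt{s}$ by adding the values that $\pnt{q}$ gives to $\V{B}$ and, for each $\{v\}$-clause satisfied by $\pnt{q}$, one value of $\pnt{q}$ satisfying it.

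Then $(\pnt{s}',Z\cup\{v\},R)$ is a D-sequent active under $\pnt{q}$. So is $(\neg C,Z\cup\{v\},C)$ for any of the resolvents $C$ that is falsified by $\pnt{q}$.
\end{enumerate}
\end{proposition}

We call the resulting D-sequent the \textbf{join} at $v$. In case 2 we use the form with the single clause $C$ whenever such a resolvent exists.

\section{Description of \Dp}\label{sec:alg}

\begin{figure}[t]
\small
\begin{tabbing}
aaaa\=bbb\=ccc\=\kill
\Dp$(\pnt{q},\Omega)$\{\\
1\> while (some open variable $x$ is blocked) add its atomic D-sequent to $\Omega$;\\
2\> if (no variable is open) return $\Omega$;\\
3\> pick an admissible variable $v$ and order its values, giving $\pnt{q}_0$ and $\pnt{q}_1$;\\
4\> $\Omega_0:=$ \Dp$(\pnt{q}_0,\Omega)$;\\
5\> $\Omega:=$ the members of $\Omega_0$ whose conditions do not assign $v$;\\
6\> $\Omega_1:=$ \Dp$(\pnt{q}_1,\Omega)$;\\
7\> if ($v\in Y$)\\
8\>\> while (some variable $x$ is open) add $\mathit{merge}(\{x\})$ to $\Omega$;\\
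9\> else add $\mathit{merge}(W_v)$ to $\Omega$;\\
10\> return $\Omega$;\}
\end{tabbing}
\caption{The \Dp\ procedure}\label{fig:alg}
\end{figure}

\subsection{Branching}

The procedure is shown in Figure~\ref{fig:alg}. It is started with $\pnt{q}=\emptyset$ and $\Omega=\emptyset$. The words open, live and blocked refer to $\pnt{q}$ and the current $\Omega$.

A variable is \textbf{admissible} if it is open, or if it is an unassigned variable of $Y$ occurring in a live clause with an open variable. The choice in line 3 is made by a \textbf{branching rule}, which may depend on the whole history of the run. Preferring the variables of unit clauses is one such rule. A rule is \textbf{$Y$-first} if it picks a variable of $X$ only when no variable of $Y$ is admissible. \Di\ requires a $Y$-first rule, and \Dp\ does not.

The nodes of the search tree are the calls of \Dp. A call that reaches line 3 is a \textbf{branching node}. A tree with $b$ branching nodes has $2b+1$ nodes.

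\subsection{Branch Merging}

The two branches may group the variables differently, so $\mathit{merge}(W)$ first finds a set on which they agree. Let $Z$ be the smallest superset of $W$ such that, whenever a member of $\Omega_0\cup\Omega_1$ covers a variable of $Z$, all the variables it covers are in $Z$. For $j=0,1$, the members of $\Omega_j$ that cover variables of $Z$ have a union of the form $(\pnt{s}_j,Z,R_j)$. Then $\mathit{merge}(W)$ is the join of these two D-sequents at $v$.

The set $W_v$ in line 9 consists of the variables of $X\setminus\Va{q}$, other than $v$, that are open or occur in a $\{v\}$-clause not satisfied by $\pnt{q}$.

\subsection{Correctness of \Dp}

\begin{proposition}\label{prop:correct}
\Dp\ terminates for every branching rule. If $R$ is the conjunction of the certificates it returns, then $R\wedge(F\setminus F^X)$ solves the QE problem. If the rule is $Y$-first, each branching node generates at most one resolvent.
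\end{proposition}

As in~\cite{dds}, we measure the search by the number of nodes. Our bounds on this number hold for all rules. However, for a rule that is not $Y$-first, one join may generate many resolvents.

\section{Compositionality of \Dp}\label{sec:compos}

From now on $F=F_1\wedge\dots\wedge F_k$, where the sets $X_i=X\cap\V{F_i}$ are pairwise disjoint, and $n_i=|\V{F_i}|$. The subformulas may share free variables.

\subsection{Arbitrary Subformulas}

The procedure of Figure~\ref{fig:alg} is not given the decomposition and does not compute it in advance.

\begin{proposition}[compositionality of \Dp]\label{prop:compos}
For every branching rule, the search tree has at most $\sum_i(2^{n_i}-1)$ branching nodes, and hence fewer than $\sum_i2^{n_i+1}$ nodes.

If the sets $\V{F_i}$ are pairwise disjoint, the number of branching nodes is exactly $b_1+\dots+b_k$. Here $b_i$ is the number of branching nodes in some run of \Dp\ on $\prob{X_i}{F_i}$ alone.
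\end{proposition}

Thus, in the setting of~\cite{dds}, interleaving the subformulas costs no extra branching at all.

\subsection{Subformulas With Short Clauses}\label{sec:table}

Suppose that all clauses have at most $d\ge3$ literals. Then the last levels of the search repeat a small number of subproblems, and we keep their solutions in a table. This option uses the decomposition. Put
\[
\tau_i=\lfloor n_i^{1/(d-1)}/14\rfloor .
\]

After line 1, do the following for each $i$ for which the set $W$ of open variables of $X_i$ is not empty. Let $U$ be the set of unassigned variables of the live $W$-clauses, so that $U\cap X=W$. If $|U|>\tau_i$, do nothing. Otherwise choose one live $W$-clause $C$ for each distinct clause $C_{\pnt{q}}$. Let $\pnt{r}$ be the restriction of $\pnt{q}$ to the variables of the chosen clauses. Add to $\Omega$ the atomic D-sequent obtained from $(\pnt{r},W,R(U,\pnt{r}))$, where $R(U,\pnt{r})$ is the following table entry.

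Take the $(U\cap X)$-clauses whose variables all lie in $U\cup\Va{r}$. For every assignment $\pnt{y}$ to $U\cap Y$ such that $\pnt{r}\cup\pnt{y}$ cannot be extended to satisfy these clauses, $R(U,\pnt{r})$ contains the clause $\neg(\pnt{r}\cup\pnt{y})$. An entry is computed on first use by exhaustive search over $U$. We count this as $2^{|U|+1}$ additional nodes.

\begin{proposition}\label{prop:table}
With the table, Proposition~\ref{prop:correct} still holds. For every branching rule, the number of nodes, including those spent on the table, is at most
\[
8\sum_{i=1}^k 2^{\,n_i-n_i^{1/(d-1)}/14}.
\]
\end{proposition}

\section{Optimal Cost of a Subformula}\label{sec:opt}

We now allow arbitrary algorithms. The first proposition bounds the size of a solution from below, and the second gives an algorithm that matches it.

\subsection{Lower Bound}

\begin{proposition}\label{prop:lower}
Let $n_i\ge21$ and $d_i\ge3$ be integers, $i=1,\dots,k$. There are formulas $F_i$ on disjoint sets of $n_i$ variables, and a set $X$, with the following properties. Formula $F_i$ has at most $n_i2^{d_i}$ clauses, each with at most $d_i$ literals and at least one variable of $X$. Every solution for $\prob{X}{F_1\wedge\dots\wedge F_k}$ has at least
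\[
\sum_{i=1}^k 2^{\,n_i-5\lceil\sqrt{n_i/(d_i-2)}\,\rceil}
\]
clauses.
\end{proposition}

Under a $Y$-first rule, the same number is a lower bound on the nodes of \Dp, since it generates at most one clause per node. Taking $d_i=n_i+2$ shows that Proposition~\ref{prop:compos} is tight up to a factor of 64. Taking $d_i=3$ shows that the saving of order $\sqrt{n_i}$ in Proposition~\ref{prop:table} is the best possible for 3-CNF.

\subsection{Matching Upper Bound}

One definition covers both short clauses and few clauses.

\begin{definition}
Let $d\ge1$ be an integer. A CNF formula with $n$ variables is \textbf{$d$-sparse} if at most $(3/2)^d\,n/64$ of its clauses have more than $d$ literals.
\end{definition}

\begin{proposition}\label{prop:upper}
Let $c=2^{-15}$. There is a randomized algorithm that, given $\prob{X}{F}$ with $F$ a $d$-sparse formula of $n$ variables, always returns a correct solution. Its expected running time is $|F|^{O(1)}\,2^{n-c\sqrt{n/d}}$, where $|F|$ is the length of $F$. The expected number of clauses returned is $O(2^{n-c\sqrt{n/d}})$.
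\end{proposition}

The algorithm treats two cases. If $|X|$ is below a threshold of order $\sqrt{n/d}$, then $\prob{X}{F}$ is a disjunction of few sparse formulas, and two random restrictions simplify all of them at once. Otherwise the truth table of the solution is small enough, and one restriction lets us fill it in by subcubes.

\begin{corollary}[optimal compositional bound]\label{cor:opt}
There are absolute constants $c_1,c_2>0$ for which the following holds. Fix numbers $n_i\ge21$, and for each $i$ fix one of two restrictions on $F_i$:
\begin{itemize}
\item its clauses have at most $d_i$ literals, where $3\le d_i\le n_i$; or
\item it has at most $m_i$ clauses, where $8n_i\le m_i\le2^{n_i}$; then put $d_i=\log_2(m_i/n_i)$.
\end{itemize}
Every such QE problem has a solution with $O(\sum_i2^{n_i-c_1\sqrt{n_i/d_i}})$ clauses. A solution can be found in expected time $\sum_i|F_i|^{O(1)}2^{n_i-c_1\sqrt{n_i/d_i}}$. For some such problem, every solution has at least $\sum_i2^{n_i-c_2\sqrt{n_i/d_i}}$ clauses.
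\end{corollary}

\section{Background}\label{sec:back}

Blocked variables, the join operation and the reuse of left-branch D-sequents in the right branch all come from~\cite{dds}. The idea of continuing past a conflict comes from the satisfiability checker of~\cite{qsat}, where it is called lazy backtracking. There it gives a bound linear in $k$ for $k$ copies of one formula with no free variables. Additivity on disjoint subproblems is also known for dynamic backtracking~\cite{ginsberg,bliek}. It is immediate for solvers that compute connected components and finish them one at a time~\cite{bp,bdp}, and that method also solves QE in about $\sum_i2^{n_i}$ steps. Proposition~\ref{prop:compos} obtains this size for QE in a single tree with an arbitrary branching rule.

Later work on D-sequents turned to redundancy of clauses and to partial QE~\cite{dcds,pqe}, and made reuse safe by means of order constraints~\cite{struct}. Certified D-sequents play the role of the robust D-sequents of~\cite{struct}. The proof of Proposition~\ref{prop:union} is the usual argument for composing autarkies, and case 2 of the join is a Davis--Putnam step~\cite{dp}. We know of no earlier improvement of~(\ref{eq:old}) for QE with an arbitrary branching rule.

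The closest analogue of Corollary~\ref{cor:opt} is due to Miltersen, Radhakrishnan and Wegener~\cite{mrw}. They showed that converting a CNF formula with $m$ clauses to disjunctive normal form costs $2^{n-\Theta(n/\log(m/n))}$ terms in the worst case. Like theirs, our lower bound counts isolated points created by blocks of parities. A single parity does not suffice, since encoding it with short clauses takes linearly many quantified variables~\cite{parity}. Encodings of a disjunction with few quantified variables appear in~\cite{cip,gl}. The algorithm of~\cite{gl} also uses the fact, behind our table, that few short clauses fit on few variables.

Our upper bound rests on H\aa stad's switching lemma~\cite{hastad}, which we prove in the form we need by Razborov's encoding argument~\cite{razborov}. The treatment of long clauses is modeled on Schuler's width reduction~\cite{schuler}; see~\cite{rossman} for another approach. Applying two restrictions to a depth-three circuit, and using them algorithmically, follows Impagliazzo, Matthews and Paturi~\cite{imp}.

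Santhanam and Williams~\cite{sw} studied the decision problem $\forall Y\exists X[F]$. They saved $\Omega(\sqrt n)$ in the exponent for 3-CNF and $n^{1/3}$ for CNF of polynomial size. For the latter class, Proposition~\ref{prop:upper} saves $\Omega(\sqrt{n/\log n})$ while producing the whole solution. We do not claim that this is the best bound for the decision problem, particularly in view of the recently reported subexponential algorithms for 3-SAT (see~\cite{aftereth}). For QE, Proposition~\ref{prop:lower} shows that no progress on satisfiability can improve the order of the saving.

\section{Conclusion}\label{sec:concl}

We gave a version of \Di\ whose search is additive over independent subformulas for every branching rule. We also determined the worst-case cost of a subformula, in terms of clause length and in terms of the number of clauses.

Some questions remain. The constants $c_1$ and $c_2$ are far apart. For $d\ge4$, the optimal cost is attained by a separate randomized algorithm, and we have not obtained it deterministically or by a branching rule for \Dp. Finally, our results are worst-case bounds, and \Dp\ has not been tested experimentally.

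\appendix
\section*{Appendix}

The proofs are grouped by section. None of them relies on a result from the cited papers.

\section*{Propositions of Section~\ref{sec:dseq}: Certified D-sequents}

\begin{pf}{Proposition~\ref{prop:union}}
Let the D-sequents be $(\pnt{s}_i,Z_i,R_i)$, $i=1,\dots,h$. Activity and requirement (a) are clear.

For (b), take a point that contains every $\pnt{s}_i$ and satisfies every $R_i$. Apply the changes for $Z_1,\dots,Z_h$ in turn. The changed variables lie in $X\setminus\Va{q}$, so they occur in no condition and no certificate. Hence each step is applicable. A clause with a variable in $\bigcup_iZ_i$ is satisfied after the last step $i$ for which it is a $Z_i$-clause, and later steps do not touch it.
\end{pf}

\begin{pf}{Proposition~\ref{prop:atomic}}
Activity and (a) are clear. Let $(\pnt{s}',Z',R')$ be the union of the chosen members of $\Omega$. Take a point that contains the resulting condition and satisfies $R\wedge R'$. First change $W$ to satisfy the live $W$-clauses. This affects neither the condition nor $R'$. Then change $Z'$ to satisfy $F^{Z'}$, by Proposition~\ref{prop:union}. Live clauses have no variable in $Z'$, so they stay satisfied. Every other $W$-clause is a $Z'$-clause or is satisfied by the condition.

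Now let $x$ be blocked. Suppose that, at some point, each value of $x$ falsifies a live $\{x\}$-clause. These two clauses have opposite literals of $x$, and all their other literals are false at this point. So they are resolvable on $x$, a contradiction.
\end{pf}

\begin{pf}{Proposition~\ref{prop:join}}
In case 1, a point containing $\pnt{s}$ contains $\pnt{s}_0$ or $\pnt{s}_1$, according to its value of $v$. This gives (b). Requirement (a) holds since $v\notin X$.

In case 2, $F$ implies $H$ and hence $R$. A quantified variable of $R$ differs from $v$ and occurs in $R_0$, $R_1$ or $B$, so $\pnt{s}'$ assigns it. This gives (a).

Take a point that contains $\pnt{s}'$ and satisfies $R$. Some value of $v$ makes it satisfy $H$. Otherwise the two values would falsify two clauses of $H$ containing $v$, whose resolvent would be a falsified clause of $R$. With this value of $v$, the point contains $\pnt{s}_j$ and satisfies $R_j$ for some $j$. Change $Z$ to satisfy $F^Z$. The clauses of $B$ have no variable in $Z$ and stay satisfied. Every other $\{v\}$-clause is a $Z$-clause or is satisfied by $\pnt{s}'$. This gives (b).

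For $(\neg C,Z\cup\{v\},C)$, requirement (a) is clear and (b) is vacuous.
\end{pf}

\section*{Proposition of Section~\ref{sec:alg}: Description of \Dp}

\begin{pf}{Proposition~\ref{prop:correct}}
We use induction on the number of unassigned variables. The claim is that a call whose set $\Omega$ is active under $\pnt{q}$ returns a superset of $\Omega$ that is active under $\pnt{q}$ and covers $X\setminus\Va{q}$.

Line 1 is justified by Proposition~\ref{prop:atomic}. Since $v$ is free or open, $\Omega$ is active under $\pnt{q}_0$. The members kept in line 5 include all earlier members of $\Omega$, and they are active under both $\pnt{q}$ and $\pnt{q}_1$. By induction, each of $\Omega_0$ and $\Omega_1$ covers exactly $X\setminus\Va{q_0}$. So the two unions formed by $\mathit{merge}$ cover the same set $Z$, and they are D-sequents by Proposition~\ref{prop:union}. The definition of $W_v$ ensures the assumption on $B$ in Proposition~\ref{prop:join}. Each join in line 8 covers $x$, and the join in line 9 covers all open variables. This proves the claim.

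The union of the D-sequents returned at the root is $(\emptyset,X,R)$. By (a), $R\wedge(F\setminus F^X)$ has no variable of $X$ and is implied by $F$. By (b), each of its satisfying assignments extends to one of $F$. So it is a solution.

Now let the rule be $Y$-first. Below a branching node, the open variables and the live clauses are subsets of those at the node. So once a variable of $X$ is picked, no variable of $Y$ is admissible in that subtree. We show that the following invariant holds in every call: each certificate clause in $\Omega$ that has a variable of $X$ is falsified by $\pnt{q}$.

The invariant is preserved by line 1 and by passing $\Omega$ to a child. If $v\in Y$, then $\pnt{q}_0$ and $\pnt{q}_1$ assign no variable of $X$. By (a), the certificates in $\Omega_0$ and $\Omega_1$ then have no such variable, so lines 5 and 8 preserve the invariant.

Let $v\in X$. By (a), the certificates kept in line 5 do not contain $v$, so that line preserves the invariant. The clauses of $B$ are live in line 3 and contain the open variable $v$. Hence their free variables are assigned by $\pnt{q}$. Therefore, in every clause of $H$ containing $v$, all the other literals are false under $\pnt{q}$. So every resolvent on $v$ is falsified by $\pnt{q}$, and the join generates one resolvent or none. A clause of $H$ that lacks $v$ and has a variable of $X$ is falsified by some $\pnt{q}_j$, hence by $\pnt{q}$. Thus line 9 also preserves the invariant.
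\end{pf}

\section*{Propositions of Section~\ref{sec:compos}: Compositionality of \Dp}

Write $V_i=\V{F_i}$. Since the sets $X_i$ are disjoint, every $X_i$-clause belongs to $F_i$. Following~\cite{dds}, call a D-sequent $(\pnt{s},Z,R)$ \textbf{limited to} $F_i$ if $\emptyset\ne Z\subseteq X_i$ and $\Va{s}\cup\V{R}\subseteq V_i$.

\begin{lemma}\label{lem:limited}
Every D-sequent added to $\Omega$ is limited to some $F_i$.
\end{lemma}

\begin{pf}{Lemma~\ref{lem:limited}}
We use induction on the order of derivation. By the induction hypothesis, an earlier D-sequent that covers a variable of $X_i$ is limited to $F_i$. An atomic D-sequent for variables of $X_i$ is built from $X_i$-clauses and such D-sequents, so it is limited to $F_i$.

If $W\subseteq X_i$, the set $Z$ computed by $\mathit{merge}(W)$ stays inside $X_i$. This settles line 8. For line 9, let $v\in X_i$. It suffices to check that $W_v\subseteq X_i$. This is clear for the variables of $\{v\}$-clauses. An open variable other than $v$ is covered by a member of $\Omega_0$ whose condition assigns $v$. That member is limited to a subformula containing $v$, which can only be $F_i$.
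\end{pf}

A branching node with variable $v$ is \textbf{charged to} $i$ if $v\in V_i$ and some variable of $X_i$ is open in line 3. Since $v$ is admissible, every branching node is charged to at least one $i$.

\begin{lemma}\label{lem:count}
Let $0\le\tau\le n_i$. Suppose that every node charged to $i$ has more than $\tau$ unassigned variables of $V_i$. Then at most $2^{n_i-\tau}-1$ nodes are charged to $i$.
\end{lemma}

\begin{pf}{Lemma~\ref{lem:count}}
Consider a call with $u\ge\tau$ unassigned variables of $V_i$. We show by induction on its height that its subtree has at most $2^{u-\tau}-1$ nodes charged to $i$.

If the call is a leaf, or if no variable of $X_i$ is open in line 3, there are none. If $v\notin V_i$, then by Lemma~\ref{lem:limited} all members of $\Omega_0$ covering variables of $X_i$ survive line 5. So $X_i$ has no open variable in the right branch, and only the left branch contributes. In the remaining case the node is charged to $i$. Then $u>\tau$, and the count is at most $1+2(2^{u-1-\tau}-1)=2^{u-\tau}-1$.
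\end{pf}

\begin{pf}{Proposition~\ref{prop:compos}}
For the first statement, apply Lemma~\ref{lem:count} with $\tau=0$ and sum over $i$.

Now let the sets $V_i$ be disjoint, and fix $i$. The steps that create or drop D-sequents limited to $F_i$ depend only on $F_i$, on the values of $V_i$, and on other such D-sequents. At a node with $v\notin V_i$, these D-sequents enter the left branch, come back, and pass through lines 5--9 unchanged. No variable of $V_i$ is admissible in the right branch of this node. At a node with $v\in V_i$, the variable $v$ is also admissible for $F_i$ alone, and the steps concerning $F_i$ are those of Figure~\ref{fig:alg}.

Hence replacing each branching node with $v\notin V_i$ by its left branch gives a run on $\prob{X_i}{F_i}$. Its branching nodes are exactly the original nodes with $v\in V_i$. Summing over $i$ gives the second statement.
\end{pf}

\begin{pf}{Proposition~\ref{prop:table}}
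We first check the hypothesis of Proposition~\ref{prop:atomic}. The entry $R(U,\pnt{r})$ is implied by $F$, and its quantified variables are assigned by $\pnt{r}$. A point that contains $\pnt{r}$ and satisfies this entry can be changed on $W$ to satisfy the chosen clauses. In a chosen clause $C$, the literals outside $C_{\pnt{q}}$ are false under $\pnt{r}$. So the new point satisfies $C_{\pnt{q}}$ for each chosen $C$, and hence it satisfies all live $W$-clauses.

The new D-sequent is limited to $F_i$, so Lemmas~\ref{lem:limited} and~\ref{lem:count} still hold. The invariant for $Y$-first rules is also kept. Indeed, if $\pnt{q}$ assigns no variable of $X$, the entry has no such variable. Otherwise $U\subseteq X$, and the only possible clause of the entry is $\neg\pnt{r}$.

Fix $i$ and write $n=n_i$ and $\tau=\tau_i$. A node charged to $i$ has $|U|>\tau$. By Lemma~\ref{lem:count}, there are at most $2^{n-\tau}-1$ such nodes.

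Next we count the entries used for $F_i$. There are none if $\tau=0$. A chosen clause $C$ with an assigned variable has at most $d-1$ assigned variables, and $C_{\pnt{q}}$ has between 1 and $d-1$ literals over $U$. So at most $(2\tau)^{d-1}$ chosen clauses contribute to $\pnt{r}$. Since $7^{d-1}\ge16d$ for $d\ge3$,
\[
|U|+|\Va{r}|\le d\,(2\tau)^{d-1}\le \frac{d\,n}{7^{d-1}}\le\frac{n}{16}.
\]
The number of pairs $(U,\pnt{r})$ is therefore at most
\[
\sum_{j\le n/16}\binom{n}{j}3^j\le48^{n/16}\Bigl(1+\frac{3}{48}\Bigr)^{n}\le(48e)^{n/16}\le2^{n/2}.
\]
Since $\tau\le n/4$, these entries cost at most $2^{n/2+\tau+1}\le2^{n-\tau+1}$ nodes. The total is at most
\[
1+\sum_i\bigl(2(2^{n_i-\tau_i}-1)+2^{n_i-\tau_i+1}\bigr)\le4\sum_i2^{n_i-\tau_i}.
\]
The bound follows from $\tau_i>n_i^{1/(d-1)}/14-1$.
\end{pf}

\section*{Propositions of Section~\ref{sec:opt}: Optimal Cost of a Subformula}

\begin{pf}{Proposition~\ref{prop:lower}}
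We build one subformula and omit the index $i$. Put $a=\lceil\sqrt{n/(d-2)}\,\rceil$. As $n\ge21$, we have $n>4a$. Distribute $n-4a$ free variables over the entries of an $a\times a$ array, at most $d-2$ per entry. Let $P_{jl}$ be the parity of the variables in entry $(j,l)$, which is 0 for an empty entry.

The $4a$ quantified variables are $x_j,x'_j,z_j,z'_j$ for $1\le j\le a$. The formula is the direct CNF encoding of the constraints
\begin{gather*}
x_j\rightarrow(z_l=P_{jl})\quad(1\le j,l\le a),\\
x'_1\rightarrow x_1,\qquad x'_j\rightarrow(x'_{j-1}\vee x_j)\quad(1<j\le a),\qquad x'_a=1,\\
z'_1=z_1,\qquad z'_l=z'_{l-1}\oplus z_l\quad(1<l\le a),\qquad z'_a=1.
\end{gather*}
Each clause has at most $d$ literals and has a quantified variable. The number of clauses is at most $a^22^{d-2}+5a\le n2^d$.

The second line says that some $x_j$ is 1. The third says that $z_1,\dots,z_a$ have odd parity. So the quantified formula is equivalent to the function $g$ stating that some row of the array has odd parity. This function is satisfiable, and it has at least $2^{n-5a}$ zeros. Flipping any one variable of a zero gives a one.

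Now fix a satisfying assignment of each $g_i$. For each $i$ and each zero of $g_i$, combine this zero with the fixed assignments of the other subformulas. Each resulting assignment falsifies some clause of a solution. That clause contains every free variable of $F_i$, because flipping any of them satisfies $g_1\wedge\dots\wedge g_k$. Any other assignment of our collection differs from this one on the free variables of $F_i$, and so satisfies the clause. Hence the solution has a separate clause for each assignment of the collection.
\end{pf}

For the upper bound we need two constructions. Let $K$ be a list of clauses over a set $V$ of $N$ variables, and let $d\ge1$ be an integer. Assume that at most $(3/2)^dN/32$ clauses of $K$ have more than $d$ literals. Let $0<\gamma\le1/(400d)$.

\begin{definition}[cells]
Put each variable of $V$ into a set $S$ independently with probability $\gamma$. Let $\pnt{z}$ be an independent uniform assignment to $V$. Start with the restriction of $\pnt{z}$ to $V\setminus S$, and with no variable \textbf{exposed}. Scan $K$ once. Whenever the current clause
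\begin{itemize}
\item[(i)] is not satisfied by the current assignment,
\item[(ii)] has an unassigned variable, and
\item[(iii)] has more than $d$ unexposed variables,
\end{itemize}
expose all its variables and assign the unassigned ones as in $\pnt{z}$. The final assignment $\pnt{\pi}$ is called a \textbf{cell}. We write $f$ for the number of variables it leaves unassigned.
\end{definition}

For fixed $S$, the cells are the leaves of a decision tree that reads $\pnt{z}$. So they split the space into disjoint subcubes and can be listed in polynomial time per cell. A given cell has probability $2^{f-N}$.

\begin{definition}[tree of a cell]
Let $H$ be a sublist of $K$. The tree $D(H,\pnt{\pi})$ has assignments as nodes and $\pnt{\pi}$ as its root. A node that satisfies $H$ is a \textbf{1-leaf}. Otherwise let $C$ be the first clause of $H$ that the node does not satisfy. If $C$ has no unassigned variable, the node is a \textbf{0-leaf}. If it has some, the node has one child for each assignment to them.

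The \textbf{depth} of a node is the number of variables it assigns beyond $\pnt{\pi}$. We write $\lambda$ for the number of leaves, and $w$ for the sum of $2^{\mathrm{depth}}$ over all nodes.
\end{definition}

The tree has at most $2\lambda$ nodes, since every inner node has at least two children.

\begin{lemma}\label{lem:switch}
For every fixed sublist $H$ of $K$:
\begin{enumerate}
\item $\E[2^{-f}]\le e^{-\gamma N/4}$;
\item $\E[w]\le2$;
\item the expectation over $S$ of the total number of leaves in the trees of all cells is at most $2^{N+1}e^{-\gamma N/8}$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma~\ref{lem:switch}}
\emph{Part 1.} Let $h$ be the number of exposed variables of $S$, so that $f=|S|-h$. Fix a possible sublist $C_1,\dots,C_r$ of clauses that cause exposure. Let $U_j$ be the set of variables of $C_j$ that occur in none of $C_1,\dots,C_{j-1}$. Then $|U_j|>d$.

If this sublist occurs, then $h=\sum_j|U_j\cap S|$. Moreover, each $U_j$ meets $S$, and $\pnt{z}$ falsifies the literals of $C_j$ on $U_j\setminus S$. The sets $U_j$ are disjoint. So the contribution of this sublist to $\E[4^h]$ is at most a product with one factor for each $j$. With $u=|U_j|$ and $\beta=(1-\gamma)/2$, this factor is
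\[
(4\gamma+\beta)^u-\beta^u\le4\gamma\,u\,(0.51)^{u-1}\le4\gamma\,(d+1)(0.51)^d\le8\gamma\,(2/3)^d .
\]
Summing over the sublists of clauses with more than $d$ literals gives
\[
\E[4^h]\le\exp\bigl(8\gamma(2/3)^d\cdot(3/2)^dN/32\bigr)=e^{\gamma N/4}.
\]
Also $\E[4^{-|S|}]=(1-3\gamma/4)^N\le e^{-3\gamma N/4}$. The Cauchy--Schwarz inequality applied to $2^{-f}=2^{-|S|}\,2^h$ gives part 1.

\smallskip
\emph{Part 2.} Consider a triple consisting of $S$, $\pnt{z}$ and a node of $D(H,\pnt{\pi})$ other than the root. The node is reached in $r\ge1$ steps. Step $j$ uses a clause $C_j$ and gives values $\pnt{b}_j$ to a nonempty set $Q_j$ of its variables. Let $Q=\bigcup_jQ_j$. Obtain $\pnt{z}'$ from $\pnt{z}$ by setting each $Q_j$ so as to falsify the corresponding literals of $C_j$.

We claim that the scan for $(S\setminus Q,\pnt{z}')$ exposes the same variables as the scan for $(S,\pnt{z})$. By induction along $K$, its current assignment is the original one extended by the values of $\pnt{z}'$ on $Q$. A clause that caused exposure has no variable in $Q$, so it is treated as before. For any other clause, one of (i)--(iii) failed, and it fails again. This proves the claim.

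The clause $C_j$ is not satisfied by $\pnt{\pi}$ and has a variable unassigned in $\pnt{\pi}$. So it met (i) and (ii) during the scan, and must have failed (iii). Hence it has at most $d$ unexposed variables, and these include $Q_j$.

Let the \emph{advice} consist, for each $j$, of the positions of $Q_j$ among the unexposed variables of $C_j$, the values $\pnt{b}_j$, and the values of $\pnt{z}$ on $Q_j$. The triple can be recovered from $(S\setminus Q,\pnt{z}')$ and the advice, as follows. First compute the exposed variables by the scan. The clause $C_1$ is the first clause of $H$ falsified by $\pnt{z}'$, and the advice then gives $Q_1$. Overwrite $Q_1$ with $\pnt{b}_1$. The first falsified clause is now $C_2$, and so on. At the end we know the node and $Q$, and therefore $S$ and $\pnt{z}$.

The probability of $(S,\pnt{z})$ is $(\gamma/(1-\gamma))^{|Q|}$ times that of $(S\setminus Q,\pnt{z}')$. So the triples with a given advice contribute at most $(2\gamma/(1-\gamma))^{|Q|}$ to $\E[w]$. For each step, the advice is a nonempty subset of $\{1,\dots,d\}$ with two bits per element. Hence
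\[
\E[w]\le1+\sum_{r\ge1}\Bigl(\Bigl(1+\frac{8\gamma}{1-\gamma}\Bigr)^{d}-1\Bigr)^{r}\le1+\sum_{r\ge1}2^{-r}=2 .
\]

\smallskip
\emph{Part 3.} The numbers $2^{-\mathrm{depth}}$ sum to 1 over the leaves of a tree. So $\lambda^2\le w$ by the Cauchy--Schwarz inequality. The expected total number of leaves is
\[
2^N\,\E[2^{-f}\lambda]\le2^N\bigl(\E[4^{-f}]\,\E[w]\bigr)^{1/2}.
\]
Now use $4^{-f}\le2^{-f}$ and parts 1 and 2.
\end{pf}

\begin{pf}{Proposition~\ref{prop:upper}}
Put $\ell=\lfloor2^{-15}\sqrt{n/d}\rfloor$ and $t=|X|$. We omit factors polynomial in $|F|$ from running times. It suffices to bound the expected time and the expected number of output clauses by $O(2^{n-\ell})$. If $\ell=0$, exhaustive search does this. So let $\ell\ge1$. Note that $n/d\ge2^{30}\ell^2$.

\smallskip
\emph{Case 1: $t\ge7\ell$.} Apply Lemma~\ref{lem:switch} with $V=\V{F}$, $K=H=F$ and $\gamma=8\ell/n\le1/(400d)$. Build the trees of all cells. The expected number of leaves is at most $2^{n+1}e^{-\ell}$. The 1-leaves cover exactly the points satisfying $F$, and each of them assigns all variables outside $S$.

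Keep a table indexed by the partial assignments to $Y$ that assign all of $Y\setminus S$. Its size is $2^{n-t}(3/2)^{|Y\cap S|}$. The expectation of this size is at most
\[
2^{n-t}(1+\gamma/2)^n\le2^{n-7\ell}e^{4\ell}\le2^{n-\ell}.
\]
Mark the restriction to $Y$ of every 1-leaf. Then go through the table in order of the number of assigned variables, marking all one-variable extensions of marked entries. A complete assignment $\pnt{y}$ to $Y$ is now marked exactly when it extends to a point satisfying $F$. Output $\neg\pnt{y}$ for each unmarked $\pnt{y}$. There are at most $2^{n-t}\le2^{n-\ell}$ such clauses.

\smallskip
\emph{Case 2: $t<7\ell$.} Now $N=|Y|\ge n/2$. Let $K$ be the list obtained from $F$ by deleting the literals of $X$ from every clause. It meets the assumption of Lemma~\ref{lem:switch} with $V=Y$. Take $\gamma=1/(400d)$. For an assignment $\pnt{x}$ to $X$, let $H_{\pnt{x}}$ be the sublist of $K$ coming from the clauses not satisfied by $\pnt{x}$. Then $\prob{X}{F}\equiv\bigvee_{\pnt{x}}H_{\pnt{x}}$.

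Put $M=2^{18}\ell^2$. Call a cell \emph{good} if $f\ge M$ and none of the $2^t$ trees $D(H_{\pnt{x}},\pnt{\pi})$ has a node of depth greater than $8\ell$. Call it \emph{bad} otherwise.

We have $\gamma N/4\ge n/(3200d)\ge M+\ell$. So part 1 of the lemma and Markov's inequality give $\Pr[f<M]\le2^Me^{-\gamma N/4}\le2^{-\ell}$. By part 2, the probability that some tree is too deep is at most $2^t\cdot2\cdot2^{-8\ell}\le2^{1-\ell}$. Thus the cell of $\pnt{z}$ is bad with probability at most $3\cdot2^{-\ell}$.

The algorithm lists all cells. For a cell with $f\ge M$, it builds the $2^t$ trees and stops if one of them would exceed depth $8\ell$. This takes time $O(2^{t+8\ell})=O(2^{t+f-\ell})$, since $f\ge9\ell$. The numbers $2^f$ sum to $2^N$ over the cells, so the total is $O(2^{n-\ell})$.

In a bad cell, it uses exhaustive search in time $2^{f+t}$. It outputs $\neg\pnt{y}$ for each complete assignment $\pnt{y}$ of the cell at which $\prob{X}{F}$ is false. The expected total time and output for bad cells are at most $2^{N+t}\cdot3\cdot2^{-\ell}=3\cdot2^{n-\ell}$.

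In a good cell, form a CNF formula $J$ over the $f$ unassigned variables. For each $\pnt{x}$ and each 1-leaf $\pnt{\pi}\cup\pnt{b}$ of $D(H_{\pnt{x}},\pnt{\pi})$, where $\pnt{b}$ lists the values beyond $\pnt{\pi}$, put the clause $\neg\pnt{b}$ into $J$. Inside the cell, $J$ is true exactly where $\prob{X}{F}$ is false. It has at most $2^{t+8\ell}$ clauses, each with at most $8\ell$ literals.

Apply Lemma~\ref{lem:switch} again, with fresh randomness, to $K=H=J$. Use $8\ell$ in place of $d$, and $\gamma=1/(3200\ell)$. Since $f\ge M$, the expected number of leaves is at most
\[
2^{f+1}e^{-f/(25600\ell)}\le2^{f+1-9\ell}.
\]
For every 1-leaf $\pnt{r}$, output $\neg(\pnt{\pi}\cup\pnt{r})$. Each node is processed by one pass over $J$. So the expected time for the cell is $O(2^{f-9\ell}\,2^{t+8\ell})=O(2^{f+t-\ell})$, and its output obeys the same bound. Over all good cells this sums to $O(2^{n-\ell})$.

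In both cases, and for all random choices, an assignment to $Y$ falsifies an output clause exactly when it falsifies $\prob{X}{F}$. So the output is always a solution.
\end{pf}

\begin{pf}{Corollary~\ref{cor:opt}}
Since the sets $X_i$ are disjoint, $\prob{X}{F}\equiv\bigwedge_i\prob{X_i}{F_i}$. Under the first restriction, $F_i$ is $d_i$-sparse. Under the second, it is $d$-sparse for $d=\lceil\log_{3/2}(64m_i/n_i)\rceil=O(d_i)$. Applying Proposition~\ref{prop:upper} to each $F_i$ gives the upper bounds.

For the lower bound, apply Proposition~\ref{prop:lower} with the integers $\lfloor d_i\rfloor$, which lie between 3 and $n_i$. The resulting formulas meet the restrictions. Finally, $5\lceil\sqrt{n/(d-2)}\,\rceil\le14\sqrt{n/d}$ for $3\le d\le n$, and $\lfloor d_i\rfloor\ge\frac34d_i$. So $c_2=17$ suffices.
\end{pf}

\end{document}
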